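\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Odd flats and extreme amenability]{Odd flats and extremely amenable subgroups of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evans, Hubi\v cka and Ne\v set\v ril that some countable $\omega$-categorical structure has no $\omega$-categorical expansion with extremely amenable automorphism group. Our structure is a vector space over $\F$ which records, for each $n$, the parity of a random set on every $n$-dimensional affine subspace. The obstruction can be read off from the definition, and what remains is a routine back-and-forth argument. The proof needs no predimension, no Ramsey degrees and no counting lemma.
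\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
By an \emph{$n$-flat} in a vector space over $\F$ we mean a coset of an $n$-dimensional subspace. Two things about flats will matter: an $n$-flat does not fit inside a subspace of dimension less than $n$, and it splits into $m$-flats whenever $m<n$. The aim of this paper is to derive from these remarks a short solution to the following problem, posed in \cite{BPT} and \cite{MTT}.

\begin{question}\label{qu}
Can every countable $\omega$-categorical structure be expanded to an $\omega$-categorical structure whose automorphism group is extremely amenable?
\end{question}

Through the correspondence of Kechris, Pestov and Todor\v cevi\'c \cite{KPT}, this asks whether precompact Ramsey expansions always exist. Evans, Hubi\v cka and Ne\v set\v ril showed that they do not. We prove their result \cite[Theorem 1.2]{EHN} in the following form, which has orbits on $M$ as well as on $M^2$.

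\begin{theorem}\label{main}
There is a countable $\omega$-categorical structure $M$ such that every extremely amenable subgroup of $\Aut(M)$ has infinitely many orbits on $M$, and therefore on $M^2$. Consequently, no $\omega$-categorical expansion of $M$ has an extremely amenable automorphism group.
\end{theorem}

If a closed permutation group $G$ on a countable set has a metrizable universal minimal flow, then it has an extremely amenable subgroup $H$ such that each $G$-orbit on tuples is a finite union of $H$-orbits (\cite{Z}; see also \cite{BYMT,MTT}). So, as in \cite{EHN}, we obtain:

\begin{corollary}
The universal minimal flow of $\Aut(M)$ is not metrizable.
\end{corollary}

Here is the idea. Take random functions $f_1,f_2,\ldots$ from a countably infinite $\F$-vector space to $\F$, and remember of $f_n$ only its sum over each $n$-flat. A finite subspace then sees only finitely many of the $f_n$, and this leads to $\omega$-categoricity. The functions having the same sums as $f_n$ on all $n$-flats form a flow, and these flows are pairwise disjoint. An extremely amenable group fixes a function in each of them, which it cannot do with finitely many orbits.

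\medskip

The proof in \cite{EHN} rests on Hrushovski's predimension construction of an $\omega$-categorical sparse graph. Hall's marriage theorem shows that the graph has orientations of bounded out-degree, and an argument with directed paths shows that a group fixing one has infinitely many orbits on pairs. We keep from \cite{EHN} the plan of applying extreme amenability directly to a compact space of expansions.

The closest earlier work is the recent paper of Brenner, Hubi\v cka, Jahel and Ne\v set\v ril \cite{BHJN}, which introduced parity obstructions to this problem. Its examples are Boolean algebras with a parity map, pairs of Boolean rings, bilinear pairings over $\F$, and the symplectic space over $\F$. The method outlined in its introduction has three stages:
\begin{enumerate}
\item obtain an $\omega$-categorical structure as a Fra\"{\i}ss\'e limit;
\item colour by an integer count modulo $2^k$, and prove that many residues appear in every copy of a suitable finite structure;
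\item pass from the resulting infinite Ramsey degree to the statement about groups.
\end{enumerate}
The authors identify the second stage as the essential one for the lower bound. Their examples are already far more elementary than Hrushovski's, and our gain over them is that this stage disappears. Our flows are part of the definition of the structure, so no persistent colouring has to be found and no residues have to be analysed. The first stage becomes a one-point extension argument (Lemma~\ref{categorical}), and the third becomes the remark that a group with $t$ orbits fixes only $2^t$ subsets.

The price is an infinite language. Section~\ref{sec:symp}, which is not needed for Theorem~\ref{main}, removes it by means of the Cauchy--Binet formula, and so gives a short proof for the symplectic example of \cite{BHJN}.

\medskip

\textit{Sources of the ideas:} Remembering only parities is the way a two-graph arises from a graph, and our flows are analogues of Seidel's switching classes \cite{Seidel}. They are cosets of Reed--Muller codes, which appear in model theory in the work of Ahlbrandt and Ziegler \cite{AZ}. The device of keeping $\omega$-categoricity by letting arities grow is familiar from an example of Cherlin and Hrushovski (see \cite{EH}).

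\section{Background}

Languages are countable. We use the Ryll-Nardzewski Theorem \cite[Theorem 7.3.1]{Hodges}: a countably infinite structure $M$ is $\omega$-categorical if and only if $\Aut(M)$ has finitely many orbits on $M^k$ for every $k$.

The group $\Aut(M)$ and its subgroups carry the topology of pointwise convergence. A \emph{flow} of a topological group $H$ is a non-empty compact Hausdorff space with a continuous action of $H$. The group is \emph{extremely amenable} if each of its flows has a fixed point, and \emph{amenable} if each carries an invariant Borel probability measure.

The space $\F^M$ of functions $M\to\F$, with the product topology, is a flow of $\Aut(M)$ under $(gf)(x)=f(g^{-1}x)$. A \emph{subflow} is a non-empty, closed, invariant subset. For $f\in\F^M$ and a finite set $F\subseteq M$ we write
\[ f[F]=\sum_{x\in F}f(x)\in\F . \]

\section{Random functions and their odd flats}\label{sec:main}

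\subsection{The structure}
Let $V$ be a countably infinite vector space over $\F$. Define functions $f_1,f_2,\ldots:V\to\F$ by choosing all of their values with independent tosses of a fair coin. With probability $1$ they have the following extension property.
\begin{itemize}
\item[(E)] For every finite subspace $B\leq V$, every $N\geq 1$ and all functions $h_1,\ldots,h_N:B\to\F$, there is $w\in V\setminus B$ such that
\[ f_n(b+w)=h_n(b)\qquad\text{for all } b\in B \text{ and } n\leq N. \]
\end{itemize}
Indeed, there are countably many requirements. For each of them, representatives $w$ of the infinitely many cosets other than $B$ succeed independently, each with probability $2^{-N|B|}$. From now on we fix functions satisfying (E).

\begin{definition}
For $n\geq1$, the \emph{parity} of an $n$-flat $F\subseteq V$ is $f_n[F]$, and $F$ is \emph{odd} if this is $1$. Let
\[ M=(V;\,0,+,R_1,R_2,\ldots), \]
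where $R_n(x_1,\ldots,x_{2^n})$ holds when $\{x_1,\ldots,x_{2^n}\}$ is an odd $n$-flat.
\end{definition}

The functions $f_n$ themselves are not part of $M$. The finite substructures of $M$ are the finite subspaces, and an isomorphism between substructures is a linear bijection which preserves the parity of flats.

\begin{lemma}\label{categorical}
The structure $M$ is $\omega$-categorical.
\end{lemma}

\begin{proof}
Let $\varphi:A\to B$ be an isomorphism between finite substructures and let $v\in V\setminus A$. We extend $\varphi$ to $A'=A\oplus\langle v\rangle$. Put $N=\dim A'$, and for $n\leq N$ and $a\in A$ put
\[ d_n(a)=f_n(a)+f_n(\varphi a). \]
As $\varphi$ preserves parity, $d_n$ sums to $0$ over every $n$-flat in $A$. By (E) there is $w\notin B$ with
\[ f_n(\varphi a+w)=f_n(a+v)+d_n(a)\qquad(a\in A,\ n\leq N). \]
Extend $\varphi$ linearly by $v\mapsto w$. The extension is injective, and if $\pi:A'\to A$ is the projection along $v$, then the two displayed equations say that
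\[ f_n(x)+f_n(\varphi x)=d_n(\pi x)\qquad(x\in A',\ n\leq N). \]
Sum this over an $n$-flat $F\subseteq A'$, noting that $n\leq N$. On $F$, the map $\pi$ is either a bijection onto an $n$-flat of $A$ or exactly two-to-one. In both cases the right-hand side sums to $0$. So $F$ and $\varphi F$ have the same parity, and the extension is an isomorphism.

By back-and-forth, every isomorphism between finite substructures extends to an automorphism of $M$. The orbit of a $k$-tuple is therefore determined by its linear dependencies and by which flats in its span are odd. The span has at most $2^k$ elements, so there are finitely many possibilities for each $k$.
\end{proof}

\subsection{The switching classes}

\begin{definition}
For $n\geq 1$, the \emph{$n$-th switching class} is
\[ X_n=\{f\in\F^M : f[F]=f_n[F]\text{ for every $n$-flat }F\}. \]
\end{definition}

\begin{lemma}\label{disjoint}
The sets $X_1,X_2,\ldots$ are pairwise disjoint subflows of $\F^M$.
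\end{lemma}

\begin{proof}
The set $X_n$ contains $f_n$. It is closed because each defining condition involves finitely many values of $f$. It is invariant because automorphisms permute the $n$-flats and preserve their parity.

Suppose that $f\in X_m\cap X_n$ with $m<n$. Every $n$-flat $F$ is a disjoint union of $m$-flats, so $f_m[F]=f[F]=f_n[F]$. But (E), applied to an $n$-dimensional $B$, gives an $n$-flat $B+w$ on which $f_m$ vanishes and $f_n$ takes the value $1$ exactly once. This is a contradiction.
\end{proof}

\subsection{Extremely amenable subgroups}

\begin{proof}[Proof of Theorem~\ref{main}]
The structure $M$ is $\omega$-categorical by Lemma~\ref{categorical}. Let $H\leq\Aut(M)$ be extremely amenable. Then $H$ fixes a function in each $X_n$, and by Lemma~\ref{disjoint} these functions are distinct. A fixed function is constant on $H$-orbits, so if $H$ had only $t$ orbits on $M$, it would fix only $2^t$ functions. Hence $H$ has infinitely many orbits on $M$, and so on the diagonal of $M^2$.

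The automorphism group of an $\omega$-categorical expansion of $M$ is a subgroup of $\Aut(M)$ with finitely many orbits on $M^2$. It is therefore not extremely amenable.
\end{proof}

\section{The symplectic case}\label{sec:symp}

In a symplectic space, non-degeneracy can take the place of the random parities. Let $W$ be the space of finite subsets of $\{0,1,2,\ldots\}$ of even size, with symmetric difference as addition and with the alternating form $x\cdot y=|x\cap y|\bmod 2$. We regard $W$ as a structure with $0$, $+$ and the relation $x\cdot y=0$.

For even $d$, let $W_d$ be the $d$-dimensional subspace consisting of the members of $W$ contained in $\{0,\ldots,d\}$. It is non-degenerate: a non-zero $x\in W_d$ contains some $i$ and omits some $j\leq d$, and then $x\cdot\{i,j\}=1$. Thus $W$ is the countable symplectic space over $\F$.

\begin{theorem}\label{symp}
The structure $W$ is $\omega$-categorical and $\Aut(W)$ is amenable. Every extremely amenable subgroup of $\Aut(W)$ has infinitely many orbits on $W$.
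\end{theorem}

The first sentence is standard. The second is the dynamical form of a result of \cite{BHJN}, where questions of Ivanov \cite{Ivanov} and of Ivanov and Jaffrennou \cite{IJ} were first answered.

We use two classical facts. \emph{Witt's theorem} \cite[\S20]{Asch} says that an isometry between subspaces of a finite-dimensional non-degenerate symplectic space extends to an isometry of the whole space. The \emph{Cauchy--Binet formula} gives $\det(AA^{T})=\sum_I(\det A_I)^2$ for a matrix $A$ with $d$ rows, where $A_I$ runs over the submatrices formed by $d$ of the columns.

For $n\geq 1$ and $x\in W$, put $s_n(x)=\binom{|x|}{n}\bmod 2$.

\begin{lemma}\label{cb}
Let $U\leq W$ be non-degenerate of finite dimension $d\geq n$. Then $s_n[U]=1$ if and only if $d=n$.
\end{lemma}

\begin{proof}
Let $A$ be a matrix over $\F$ whose rows are the characteristic vectors of a basis of $U$. Modulo $2$, the sum $s_n[U]$ counts the pairs $(I,x)$ with $|I|=n$ and $I\subseteq x\in U$. For a fixed $I$, these $x$ correspond to the solutions $t\in\F^d$ of $tA_I=(1,\ldots,1)$, where $A_I$ consists of the columns indexed by $I$. This is a system of $n\leq d$ linear equations in $d$ unknowns, so it has an odd number of solutions exactly when $n=d$ and $\det A_I=1$. Hence $s_n[U]=0$ if $n<d$. If $n=d$, then in $\F$
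\[ s_n[U]=\sum_I\det A_I=\sum_I(\det A_I)^2=\det(AA^T)=1, \]
because $AA^T$ is the Gram matrix of a basis of $U$.
\end{proof}

We claim no priority for this calculation. For $n=d$ it is the familiar test for a binary matroid to have an odd number of bases (for graphs, see \cite{Chen}). The connection between the $s_n$ and the dot product also underlies the examples in \cite{GT,LMS}. We have not compared the lemma with the computations in the later sections of \cite{BHJN}, with which it may overlap.

\begin{proof}[Proof of Theorem~\ref{symp}]
We have $W=W_d\oplus W_d^{\perp}$. The isometries fixing $W_d^\perp$ pointwise form a finite group $G_d$, and these groups increase with $d$. By Witt's theorem, every isometry between finite subspaces extends to an element of some $G_d$. So the orbit of a tuple is determined by its linear dependencies and inner products, and $W$ is $\omega$-categorical. It also follows that $\bigcup_d G_d$ is dense in $\Aut(W)$. In any flow, a weak$^*$ cluster point of the $G_d$-averages of a point mass is therefore invariant, so $\Aut(W)$ is amenable.

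For even $n\geq2$, let $Y_n$ be the set of $f\in\F^W$ such that, for every non-degenerate $U$ of finite dimension at least $n$, we have $f[U]=1$ if and only if $\dim U=n$. This set is closed and invariant, and it contains $s_n$ by Lemma~\ref{cb}. If $m<n$, then $f[W_n]$ is $0$ for $f\in Y_m$ and is $1$ for $f\in Y_n$. So the $Y_n$ are pairwise disjoint subflows. An extremely amenable subgroup fixes a function in each, and hence has infinitely many orbits on $W$.
\end{proof}

\section{Concluding remarks}

The sparse graphs of \cite{EHN} have further properties which we do not recover. They can be chosen to be stable, and even their $\omega$-categorical expansions have non-amenable automorphism groups \cite[Sections 3.3 and 4.3]{EHN}.

Both of our examples depend on the addition of a vector space. They do not address the following case of Question~\ref{qu}, which goes back to \cite{BPT} and is listed as open in \cite{BHJN}.

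\begin{question}
If a countable structure is homogeneous in a finite relational language, must it have a Ramsey expansion which is also homogeneous in a finite relational language?
\end{question}

\end{document}
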